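\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\def\bC{\mathbb{C}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cK{\mathcal{K}}
\def\bA{\boldsymbol{A}}
\def\bB{\boldsymbol{B}}
\def\bAon{\bA_{\mathrm{on}}}
\def\bAin{\bA_{\mathrm{in}}}
\def\bBon{\bB_{\mathrm{on}}}
\def\Res{\mathrm{Res}}
\def\Pic{\mathrm{Pic}}
\def\ve{\varepsilon}
\def\vD{\varDelta}
\def\ta{\mathtt{a}}
\def\tb{\mathtt{b}}
\def\ua{\underline{\mathtt{a}}}
\def\ub{\underline{\mathtt{b}}}
\title{\bf Hypergeometric K3 Lattices and Signs of Residues\footnote{
MSC(2020): 14J28, 14J50, 33C80. Keywords: hypergeometric groups; K3 lattices;
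Hodge isometries; resolvents; interlacing.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Iwasaki and Takada determined when a generator of a hypergeometric group is a
positive Hodge isometry of a K3 lattice. This classification underlies their
construction of K3 surface automorphisms of positive entropy. We give a short,
self-contained proof of it, covering both generators and the elliptic, parabolic
and hyperbolic cases. The proof reads signs from the poles of one rational
function and then counts roots. It needs no general index formula and no
perturbation theory.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Two polynomials of degree $22$ can be enough to specify an automorphism of a K3
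surface. Which pairs will do? Iwasaki and Takada \cite{IT} studied this question
by bringing the hypergeometric groups of Levelt \cite{Levelt} and Beukers and
Heckman \cite{BH} into McMullen's synthesis of automorphisms \cite{McMullen}.
Their central result is a classification, in three tables of nine cases each, by
the relative position of the roots of the two polynomials. The examples with
Siegel disks in \cite{IT} and in its sequel \cite{IT2} were found by testing
pairs against these tables. The purpose of this article is to derive the whole
classification from a parity count.

We begin with the terminology on the K3 side (see \cite[Chap.~VIII]{BHPV}). A
{\sl K3 lattice} is an even unimodular lattice $L$ of signature $(3,19)$. Up to
complex conjugation, a {\sl Hodge structure} on $L$ is the same thing as a
positive definite plane $\varPi$ in $V := L\otimes\bR$, the two isotropic lines
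of $\varPi\otimes\bC$ being $H^{2,0}$ and $H^{0,2}$. An isometry $F$ of $L$ is a
{\sl Hodge isometry} if it acts on $\varPi$ as a rotation. The trace of this
rotation is the {\sl special trace} $\tau(F)$. The vectors of positive norm in
the Lorentzian space $\varPi^{\perp}$ form two cones, and $F$ is {\sl positive}
if it preserves each of them. A positive Hodge isometry is {\sl elliptic} if it
fixes a vector in these cones, {\sl hyperbolic} if it has a real eigenvalue
greater than $1$, and {\sl parabolic} otherwise.

On the hypergeometric side, let $\Phi, \Psi \in \bZ[w]$ be monic of degrees $N-1$
and $N$, and suppose that
\begin{equation} \label{eqn:trace}
\varphi(z) := (z-z^{-1})\, z^N \Phi(z+z^{-1}), \qquad
\psi(z) := z^N \Psi(z+z^{-1})
\end{equation}
are coprime. Every coprime pair of a monic anti-palindromic and a monic
palindromic integer polynomial of degree $n = 2N$ has this form. The companion
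matrices $A$ of $\varphi$ and $B$ of $\psi$ generate the {\sl hypergeometric
group} $H$. To treat the two generators together we let $F$ stand for either of
them and put
\begin{equation} \label{eqn:pq}
(\chi, \omega;\, p, q) :=
\begin{cases}
(\varphi, \psi;\ (w^2-4)\Phi,\ \Psi) & \text{if } F = A, \\
(\psi, \varphi;\ \Psi,\ \Phi) & \text{if } F = B.
\end{cases}
\end{equation}
Since $\varphi$ and $\psi$ are coprime, so are $p$ and $q$. The next three
theorems are Theorems 1.1--1.3 of \cite{IT}. The first provides the
{\sl hypergeometric lattice}.

\begin{theorem} \label{thm:lattice}
The matrix $C := A^{-1}B$ is a reflection of $\bQ^n$. Let $r$ span its
$(-1)$-eigenspace. For $F = A$ and for $F = B$ the vectors
$r, Fr, \dots, F^{n-1}r$ are a basis of one and the same $H$-stable $\bZ$-module
$L$. Exactly one $H$-invariant symmetric bilinear form on $L$ satisfies
$(r,r) = 2$. It is integral, even and non-degenerate, and it is unimodular
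precisely when $\Res(\varphi,\psi) = \pm1$. The entries
$(F^i r, F^j r) = (F^{|i-j|}r, r)$ of its Gram matrix are given by
\begin{equation} \label{eqn:gram}
\frac{\omega(z)}{\chi(z)} = 1 + \sum_{k\ge1} (F^k r, r)\, z^{-k}
\qquad \text{near } z = \infty.
\end{equation}
\end{theorem}

Now let $L$ be unimodular of rank $22$. For brevity we call $F$ a {\sl K3
isometry} if $L$ or its negative $L(-1)$ is a K3 lattice carrying a Hodge
structure for which $F$ is a positive Hodge isometry. The roots of $\Phi\Psi$ in
$[-2,2]$, counted with multiplicity, fall into maximal runs $\bA_i$ of roots of
$\Phi$ and $\bB_i$ of roots of $\Psi$, the {\sl trace clusters}
\[
-2 \le \bA_{s+1} < \bB_s < \bA_s < \dots < \bB_1 < \bA_1 \le 2,
\]
of which only $\bA_1$ and $\bA_{s+1}$ may be empty. The symbols $[\bAon]$,
$[\bAin]$ and $[\bBon]$ list the sizes of $\bA_1,\dots,\bA_{s+1}$, of
$\bA_2,\dots,\bA_s$ and of $\bB_1,\dots,\bB_s$, disregarding order. Thus
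$0^11^73^1$ stands for one empty, seven simple and one triple cluster. In the
tables, ``adjacent'' requires the two listed double clusters to be neighbors. The
special trace is a root of $\Phi$ for $F=A$ and of $\Psi$ for $F=B$. It is
``middle'' if it is the middle element of the triple cluster of that polynomial,
and ``inner'' if it is the element of the double cluster of that polynomial
nearest to the other double cluster. The column $\#$ is used in
\S\ref{ss:cluster}.

\begin{theorem} \label{thm:A}
Let $L$ be unimodular of rank $22$. Then $A$ is a K3 isometry if and only if
$\Phi(-2)\neq0$, neither $\Phi$ nor $\Psi$ has a multiple root, and one of the
following holds.
\begin{enumerate}
\setlength{\itemsep}{-1pt}
\item[\rm(E)] $\Phi(2)\neq0$ and the clusters are as in Table $\ref{tab:ep}$.
\item[\rm(P)] $\Phi(2)=0$ and the clusters are as in Table $\ref{tab:ep}$.
\item[\rm(H)] $\Phi(2)\neq0$, one root of $\Phi$ exceeds $2$, and the clusters
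are as in Table $\ref{tab:hA}$.
\end{enumerate}
In these cases $A$ is elliptic, parabolic and hyperbolic respectively. The Hodge
structure is unique up to complex conjugation, and $\tau(A)$ is located as the
tables indicate.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{ccccl|l|r}
\hline
case & $s$ & $[\bAon]$ & $[\bBon]$ & constraints & $\tau(A)$ & $\#$ \\
\hline
1 & 8 & $0^11^73^1$ & $1^8$ & $\bA_1\neq\emptyset$ & middle & 8 \\
2 & 8 & $0^11^73^1$ & $1^73^1$ & $\bA_1\neq\emptyset$ & middle & 64 \\
3 & 9 & $0^21^73^1$ & $1^82^1$ & $|\bB_1|=2$ & middle & 8 \\
4 & 8 & $1^82^1$ & $1^8$ & $|\bA_9|=2$ & $\min\bA_9$ & 1 \\
5 & 8 & $1^82^1$ & $1^73^1$ & $|\bA_9|=2$ & $\min\bA_9$ & 8 \\
6 & 9 & $0^11^82^1$ & $1^82^1$ & $\bA_1\neq\emptyset$, adjacent & inner & 17 \\
7 & 9 & $0^11^82^1$ & $1^82^1$ & $|\bA_{10}|=|\bB_1|=2$ & $\min\bA_{10}$ & 1 \\
8 & 10 & $0^21^82^1$ & $1^{10}$ & $|\bA_2|=2$ & $\max\bA_2$ & 1 \\
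9 & 9 & $1^{10}$ & $1^82^1$ & $|\bB_9|=2$ & in $\bA_{10}$ & 1 \\
\hline
\end{tabular}
\caption{The matrix $A$, elliptic and parabolic cases.} \label{tab:ep}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{ccccl|l|r}
\hline
case & $s$ & $[\bAon]$ & $[\bBon]$ & constraints & $\tau(A)$ & $\#$ \\
\hline
1 & 8 & $0^21^63^1$ & $1^8$ & & middle & 7 \\
2 & 8 & $0^21^63^1$ & $1^73^1$ & & middle & 56 \\
3 & 8 & $0^11^72^1$ & $1^8$ & $|\bA_1|=2$ & $\max\bA_1$ & 1 \\
4 & 8 & $0^11^72^1$ & $1^8$ & $|\bA_9|=2$ & $\min\bA_9$ & 1 \\
5 & 8 & $0^11^72^1$ & $1^73^1$ & $|\bA_1|=2$ & $\max\bA_1$ & 8 \\
6 & 8 & $0^11^72^1$ & $1^73^1$ & $|\bA_9|=2$ & $\min\bA_9$ & 8 \\
7 & 9 & $0^21^72^1$ & $1^82^1$ & adjacent & inner & 16 \\
8 & 9 & $0^11^9$ & $1^82^1$ & $|\bA_1|=1$, $|\bB_1|=2$ & in $\bA_1$ & 1 \\
9 & 9 & $0^11^9$ & $1^82^1$ & $|\bA_{10}|=1$, $|\bB_9|=2$ & in $\bA_{10}$ & 1 \\
\hline
\end{tabular}
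\caption{The matrix $A$, hyperbolic case.} \label{tab:hA}
\end{table}

\begin{theorem} \label{thm:B}
Let $L$ be unimodular of rank $22$. Then $B$ is a K3 isometry if and only if
$\Psi$ has no multiple root, one root of $\Psi$ exceeds $2$, and the clusters are
as in Table $\ref{tab:hB}$. In this case $B$ is hyperbolic, the Hodge structure
is unique up to complex conjugation, and $\tau(B)$ is located as the table
indicates. Moreover $\Phi$ has at most one multiple root, and such a root is an
integer of multiplicity $2$ or $3$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{ccccl|l|r}
\hline
case & $s$ & $[\bAin]$ & $[\bBon]$ & constraints & $\tau(B)$ & $\#$ \\
\hline
1 & 8 & $1^7$ & $1^73^1$ & & middle & 8 \\
2 & 8 & $1^63^1$ & $1^73^1$ & & middle & 56 \\
3 & 9 & $1^72^1$ & $1^82^1$ & adjacent & inner & 16 \\
4 & 9 & $1^8$ & $1^82^1$ & $|\bB_1|=2$ & $\max\bB_1$ & 1 \\
5 & 9 & $1^8$ & $1^82^1$ & $|\bB_9|=2$ & $\min\bB_9$ & 1 \\
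6 & 9 & $1^73^1$ & $1^82^1$ & $|\bB_1|=2$ & $\max\bB_1$ & 8 \\
7 & 9 & $1^73^1$ & $1^82^1$ & $|\bB_9|=2$ & $\min\bB_9$ & 8 \\
8 & 10 & $1^82^1$ & $1^{10}$ & $|\bA_2|=2$ & in $\bB_1$ & 1 \\
9 & 10 & $1^82^1$ & $1^{10}$ & $|\bA_{10}|=2$ & in $\bB_{10}$ & 1 \\
\hline
\end{tabular}
\caption{The matrix $B$.} \label{tab:hB}
\end{table}

\begin{remark}
The cases are numbered as in \cite{IT}. We have left out the entries of the
original tables that follow from the remaining ones, and also the condition
$\Psi(\pm2)\neq0$, which holds by coprimality.
\end{remark}

Our proof reaches the classification in a more compact form. List the roots of
$\Phi\Psi$ in $[-2,2]$ in decreasing order, with multiplicity, writing $\ta$ for
a root of $\Phi$ and $\tb$ for a root of $\Psi$. Call the resulting word
$\varOmega$. For a word $x$ let $x^{\circ}$ be its part from the first $\tb$ to
the last $\tb$. Put
\[
\alpha_i := (\tb\ta)^i\, \ua\, (\ta\tb)^{8-i} \quad (0\le i\le 8), \qquad
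\beta_i := (\ta\tb)^i\, \ub\, (\tb\ta)^{9-i} \quad (0\le i\le 9), \qquad
\gamma := \tb\, \ua\, (\ta\tb)^9 .
\]

\begin{theorem} \label{thm:word}
Let $L$ be unimodular of rank $22$. Then $A$ is a K3 isometry if and only if
$\Phi$ has no multiple root, $\Phi(-2)\neq0$, and {\rm(i)} or {\rm(ii)} holds;
$B$ is a K3 isometry if and only if {\rm(iii)} holds.
\begin{enumerate}
\setlength{\itemsep}{-1pt}
\item[\rm(i)] $\varOmega$ is $\gamma$, or some $\ta\alpha_i$ with at most one
square $\tb\tb$ inserted.
\item[\rm(ii)] $\Phi(2)\neq0$, one root of $\Phi$ exceeds $2$, and $\varOmega$ is
some $\alpha_i$ with at most one square $\tb\tb$ inserted.
\item[\rm(iii)] $\Psi$ has no multiple root, one root of $\Psi$ exceeds $2$, and
$\varOmega^{\circ}$ is some $\beta_i^{\circ}$ with at most one square $\ta\ta$
inserted between two letters.
\end{enumerate}
In {\rm(i)} the isometry is elliptic if $\Phi(2)\neq0$ and parabolic if
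$\Phi(2)=0$. In {\rm(ii)} and {\rm(iii)} it is hyperbolic. The Hodge structure is
unique up to complex conjugation, and the underlined letter marks the special
trace.
\end{theorem}

The proof in \cite{IT} descends from the general to the special. It first
computes the global and local indices of complex hypergeometric groups, using
products of sines, a branch of the argument and, for multiple eigenvalues, the
perturbation theory of eigenprojections \cite[\S3]{IT}. It converts these
formulas to trace clusters \cite[\S4]{IT}, classifies the real groups of index
$\pm16$ by examining ten cases \cite[\S6.1]{IT}, and extracts the tables by a
second case analysis \cite[\S6.3]{IT}. These steps give information beyond the K3
case, but none of them is needed here.

We start from the other end. A positive Hodge isometry with a cyclic vector has
only simple eigenvalues, apart from a possible triple eigenvalue $1$. For such a
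spectrum the signature of each eigenspace of $F+F^{-1}$ is visible at the
corresponding pole in the identity
\[
\bigl((w - F - F^{-1})^{-1} r,\, r\bigr) = 2\, q(w)/p(w).
\]
Prescribing these signatures amounts to prescribing the parity of the number of
roots of $q$ between consecutive roots of $p$. The odd intervals use up all but
at most three roots of $q$, so at most one further pair remains to be placed.
This pair is the square in Theorem \ref{thm:word}.

Several ingredients have precedents. The form in Theorem \ref{thm:lattice} goes
back to \cite{BH}. Jouve and Rodriguez-Villegas \cite[\S3]{JRV} construct it as a
skew Bezoutian from the expansions of $\psi/\varphi$ at $0$ and $\infty$, and our
\S\ref{ss:model} is a variant of their construction. They also explain the method
of Hermite and Sylvester, which finds the total signature from a word in two
letters. Splitting a K3 lattice by $F+F^{-1}$ and testing one sign at each
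eigenvalue is McMullen's procedure for lattices in Salem number fields
\cite[\S8]{McMullen}; see also \cite{GM}. The link between interlacing and signs
of residues is classical, and McKee and Smyth \cite{MS} use it to construct Salem
numbers. From \cite[\S6]{IT} we borrow two ideas, both proved again below: the
cyclic vector restricts the eigenspaces of a Hodge isometry, and unimodularity
forbids a linear factor of $\Psi$. Our contribution is the direct route from the
resolvent to the tables, and the formulation in Theorem \ref{thm:word}.

The article is arranged as follows. Theorem \ref{thm:lattice} and the resolvent
identity are proved in \S\ref{sec:lattice}. In \S\ref{sec:hodge} we characterize
K3 isometries by signs, and in \S\ref{sec:config} we deduce Theorem
\ref{thm:word} and then Theorems \ref{thm:A} and \ref{thm:B}. Up to that point
the only non-elementary tool is Brouwer's fixed point theorem, used once. For
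completeness, \S\ref{sec:auto} adds the passage from lattices to surfaces. The
computer enumerations and the study of Siegel disks in \cite{IT} are applications
of these results and are not repeated.

Finally, the proof of Theorem \ref{thm:word} does not depend on unimodularity or
on the rank. With $8$ and $9$ replaced by $N-3$ and $N-2$, it answers the same
question for signature $(3, 2N-3)$ and every $N\ge4$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hypergeometric Lattices} \label{sec:lattice}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Polynomial Model} \label{ss:model}

Identify $\bQ^n$ with the polynomials in $z$ of degree less than $n$, and let
$\ell(v)$ be the coefficient of $z^{n-1}$ in $v$. The companion matrix $F$ is
multiplication by $z$ modulo $\chi$, that is,
\begin{equation} \label{eqn:F}
Fv = zv - \ell(v)\,\chi .
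\end{equation}

\begin{proof}[Proof of Theorem $\ref{thm:lattice}$]
As $\varphi(0)=-1$ and $\psi(0)=1$, the quotient $r := (\varphi+\psi)/z$ is a
polynomial, and $\ell(r)=2$. By \eqref{eqn:F} we have $Ar = \psi-\varphi$ and
$Av - Bv = \ell(v)Ar$. Hence
\begin{equation} \label{eqn:C}
Cv = v - \ell(v)\, r,
\end{equation}
so $C$ is a reflection with $Cr=-r$. Rescaling $r$ does not affect the theorem,
so we work with this $r$.

In the ring $\bZ^n = \bZ[z]/(\chi)$ the element $z$ is a unit and
$r = z^{-1}\omega$. Thus $L := \bZ[F]r$ is the ideal generated by $\omega$. In
other words it consists of the polynomials of degree less than $n$ in the ideal
$(\varphi,\psi)$ of $\bZ[z]$, which is the same set for $F=A$ and $F=B$. It is
stable under $F^{\pm1}$, and its index in $\bZ^n$ is
$|\det\omega(F)| = |\Res(\varphi,\psi)| \neq 0$. In particular its $n$ generators
$r,\dots,F^{n-1}r$ are a basis.

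Put $G(v) := zv/\chi$. Then \eqref{eqn:F} reads $G(v) = \ell(v) + z^{-1}G(Fv)$.
Iterating forwards and backwards gives
\begin{equation} \label{eqn:exp}
G(v) = \sum_{k\ge0} \ell(F^k v)\, z^{-k} \quad \text{near } \infty, \qquad
G(v) = -\sum_{k\ge1} \ell(F^{-k} v)\, z^{k} \quad \text{near } 0 .
\end{equation}
The function $G(r)-1 = \omega/\chi$ changes sign under $z\mapsto z^{-1}$, so
$\ell(F^k r) = \ell(F^{-k}r)$ for all $k$. Define
\[
(v,\, g(A)r) := \ell(g(A^{-1})v), \qquad v\in\bQ^n, \quad g\in\bQ[z,z^{-1}].
\]
This makes sense, because $g(A)r=0$ implies $\varphi \mid g$, and
$\varphi(A^{-1})=0$. Since $(A^ir,A^jr) = \ell(A^{i-j}r)$, the form is symmetric
and $A$-invariant, and it is integral and even on $L$. Since $(v,r)=\ell(v)$, the
map \eqref{eqn:C} is the orthogonal reflection in $r$. So $B=AC$ is an isometry
too, and \eqref{eqn:gram} follows from \eqref{eqn:exp}. Any invariant symmetric
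form with $(r,r)=2$ satisfies $(v,r) = (Cv,Cr) = 2\ell(v)-(v,r)$, hence
$(v,r)=\ell(v)$, and by $A$-invariance it is ours.

A vector $v$ pairs integrally with $L$ if and only if $\ell(A^kv)\in\bZ$ for all
$k\in\bZ$, which by \eqref{eqn:exp} means $v\in\bZ^n$. So the form is
non-degenerate and the dual lattice of $L$ is $\bZ^n$. This equals $L$ precisely
when $|\Res(\varphi,\psi)|=1$.
\end{proof}

\subsection{Resolvent Formula} \label{ss:resolvent}

\begin{lemma} \label{lem:resolvent}
The self-adjoint operator $T := F+F^{-1}$ satisfies
$((w-T)^{-1}r,\, r) = 2q(w)/p(w)$.
\end{lemma}

\begin{proof}
Let $w=z+z^{-1}$ with $|z|$ large. Collecting the terms in each $F^k$ gives the
Poisson kernel identity $(w-T)\sum_{k\in\bZ} z^{-|k|}F^k = z-z^{-1}$. Together
with \eqref{eqn:gram} it yields
\[
((w-T)^{-1}r,\, r) = \frac{1}{z-z^{-1}} \sum_{k\in\bZ} (F^kr,r)\,z^{-|k|}
= \frac{2\,\omega(z)}{(z-z^{-1})\,\chi(z)} .
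\]
This is $2q/p$ by \eqref{eqn:trace}, \eqref{eqn:pq} and $(z-z^{-1})^2=w^2-4$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hodge Isometries} \label{sec:hodge}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $L$ is unimodular of rank $22$. We compute signatures only for the
spectra that a K3 isometry can have.

\subsection{Nodes and Their Signs} \label{ss:node}

\begin{definition} \label{def:adm}
The polynomial $p$ is {\sl admissible} if its roots are real, the largest root
$t_0$ satisfies one of
\[
\text{(E)}\ \ t_0=2 \text{ is simple}, \qquad
\text{(P)}\ \ t_0=2 \text{ is double}, \qquad
\text{(H)}\ \ t_0>2 \text{ is simple},
\]
and all other roots are simple and lie in $[-2,2]$. The distinct roots of $p$ in
$[-2,2]$ are then called {\sl nodes}. The {\sl sign} $\sigma(t)=\pm1$ of a node
$t$ is the sign of $-q/p$ immediately to the left of $t$. A {\sl gap} is an open
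interval between consecutive nodes. It is {\sl odd} or {\sl even} according to
the number of roots of $q$ in it, counted with multiplicity.
\end{definition}

Let $p$ be admissible. By \eqref{eqn:trace} the eigenvalues of $F$ are the roots
of $z^2-tz+1$, where $t$ runs over the roots of $p$. So $V$ is the direct sum of
the generalized eigenspaces $V_t$ of $T$. As $T$ is self-adjoint, they are
mutually orthogonal and hence non-degenerate. If $t$ has multiplicity $m$ in $p$,
then \eqref{eqn:trace} gives $\dim V_t=2m$ for $t\neq\pm2$ and $\dim V_t=2m-1$
for $t=\pm2$. By a hyperbolic plane we mean a real plane of signature $(1,1)$.

\begin{lemma} \label{lem:sign}
Let $p$ be admissible.
\begin{enumerate}
\setlength{\itemsep}{-1pt}
\item[\rm(1)] If $t$ is a simple node, then $V_t$ is definite of sign
$\sigma(t)$.
\item[\rm(2)] In type {\rm(P)}, $V_2$ is the orthogonal sum of a hyperbolic plane
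and a line of sign $\sigma(2)$.
\item[\rm(3)] In type {\rm(H)}, $V_{t_0}$ is a hyperbolic plane.
\item[\rm(4)] A gap is even if and only if its two ends have opposite signs.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_t$ be the component of $r$ in $V_t$. By Lemma \ref{lem:resolvent} the
principal part of $2q/p$ at $t$ is $\sum_{k\ge0} ((T-t)^k r_t, r_t)(w-t)^{-k-1}$.
At a node of multiplicity $m$ the pole has order exactly $m$, because $p$ and $q$
are coprime. Therefore
\begin{equation} \label{eqn:sign}
\sigma(t)\cdot((t-T)^{m-1} r_t,\, r_t) > 0 .
\end{equation}

(1) The space $V_t$ is a line, or a plane on which $F$ has non-real eigenvalues.
Isometries of a hyperbolic plane have real eigenvalues, so $V_t$ is definite. Its
sign is given by \eqref{eqn:sign}.

(2) Put $u := (F-1)r_2$ and $e := (2-T)r_2 = -F^{-1}(F-1)^2r_2$. Then
$(u,u) = (e,r_2)$ is nonzero of sign $\sigma(2)$ by \eqref{eqn:sign}, and in
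particular $e\neq0$. Since $(F-1)^3=0$ on the three-dimensional space $V_2$, the
vector $e$ is fixed by $F$. It is therefore orthogonal to the image of $F-1$,
which contains $u$ and $e$. So the non-degenerate plane $u^{\perp}\cap V_2$
contains the isotropic vector $e$ and is hyperbolic.

(3) On the plane $V_{t_0}$ the isometry $F$ has a real eigenvalue greater than
$1$, whose eigenvector is isotropic.

(4) Let $(t',t)$ be a gap. The pole at $t'<2$ is simple, so $q/p$ has sign
$\sigma(t')$ just to the right of $t'$. It has sign $-\sigma(t)$ just to the left
of $t$, and no pole in between.
\end{proof}

\subsection{Criterion for a K3 Isometry} \label{ss:criterion}

\begin{proposition} \label{prop:criterion}
The matrix $F$ is a K3 isometry if and only if $p$ is admissible and there are
$\ve=\pm1$ and a node $\tau\in(-2,2)$ such that the set of nodes of sign $\ve$ is
\begin{equation} \label{eqn:S}
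S := \begin{cases}
\{\tau, 2\} & \text{in type {\rm(E)}}, \\
\{\tau\} & \text{in types {\rm(P)} and {\rm(H)}}.
\end{cases}
\end{equation}
In this case $F$ is elliptic, parabolic or hyperbolic according as $p$ has type
{\rm(E)}, {\rm(P)} or {\rm(H)}. The K3 lattice is $L(\ve)$, the only possible
Hodge structure is $\varPi=V_{\tau}$, and $\tau(F)=\tau$.
\end{proposition}

\begin{proof}
Suppose that the condition holds, and multiply the form by $\ve$. By Lemma
\ref{lem:sign} the plane $V_{\tau}$ is positive definite, $V_{t_0}$ has signature
$(1,0)$, $(1,2)$ or $(1,1)$, and every other $V_t$ is negative definite. So
$L(\ve)$ is a K3 lattice, and $F$ is a Hodge isometry for $\varPi:=V_{\tau}$. It
is positive, because $V_{t_0}$ contains an eigenvector of non-negative norm with
a positive eigenvalue.

Conversely, let $F$ be a positive Hodge isometry of the K3 lattice $L(\ve)$, with
plane $\varPi$. Since $r$ is a cyclic vector, every $F$-invariant subquotient of
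$V$ is a cyclic $\bR[F]$-module. Hence
\begin{equation} \label{eqn:cyclic}
\text{on a subquotient where $F$ is semisimple, its eigenvalues are distinct.}
\end{equation}
Applied to $\varPi$, this gives $\tau:=\tau(F)\in(-2,2)$.

If $F$ is elliptic, let $U\subset\varPi^{\perp}$ be the line through a fixed
vector of positive norm. If $F$ is hyperbolic with eigenvalue $\lambda>1$, let
$U\subset\varPi^{\perp}$ be spanned by eigenvectors for $\lambda$ and
$\lambda^{-1}$. These are isotropic vectors of a Lorentzian space, so $U$ is then
a hyperbolic plane. In both cases $(\varPi\oplus U)^{\perp}$ is negative
definite. Thus $F$ is semisimple on $V$, with eigenvalues of modulus $1$ on
$U^{\perp}$. By \eqref{eqn:cyclic}, $p$ is admissible of type (E) or (H)
respectively.

Let $F$ be parabolic. Brouwer's theorem, applied to the ball of rays in the
closure of one of the two cones, gives an eigenvector $e\in\varPi^{\perp}$ with
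$(e,e)\ge0$ and eigenvalue $\lambda>0$. As $\lambda^{-1}$ is also an eigenvalue
and $F$ is not hyperbolic, $\lambda=1$. As $F$ is not elliptic, $(e,e)=0$. Now
$e^{\perp}/\bR e$ is the $F$-invariant orthogonal sum of $\varPi$ and a negative
definite space. By \eqref{eqn:cyclic} its characteristic polynomial
$\chi(z)/(z-1)^2$ has distinct roots, all of modulus $1$. Since $\psi(1)\neq0$ we
have $\chi=\varphi$, which vanishes to odd order at $1$. This order must be $3$,
so $p$ is admissible of type (P).

In all cases $\varPi=V_{\tau}$ by dimension, and $V_{t_0}$ contains a vector of
positive norm (in type (P) by Lemma \ref{lem:sign}). Since $\varPi^{\perp}$ is
Lorentzian, $V_{t_0}$ has exactly one positive direction and each $V_t$ with
$t\neq\tau,t_0$ is negative definite. By Lemma \ref{lem:sign} this says that the
nodes of sign $\ve$ are those in \eqref{eqn:S}. Finally the signature of $L$
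determines $\ve$, and then \eqref{eqn:S} determines $\tau$ and hence $\varPi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Configurations of Roots} \label{sec:config}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Counting Roots} \label{ss:count}

Recall that $\deg\Phi=10$ and $\deg\Psi=11$.

\begin{proof}[Proof of Theorem $\ref{thm:word}$]
The conditions of the theorem locate all roots of $p$ and make $p$ admissible, of
the asserted type. By Proposition \ref{prop:criterion} we may therefore assume in
both directions that $p$ is admissible. As $\ve$ is free, Lemma \ref{lem:sign}(4)
turns the remaining condition of the proposition into the following: for some
node $\tau\in(-2,2)$,
\begin{equation} \label{eqn:parity}
\text{the even gaps are those with exactly one end in $S$.}
\end{equation}
A distribution of the roots of $q$ satisfies \eqref{eqn:parity} precisely when it
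is obtained by putting one root in each of the other gaps and then adding pairs
of roots, each pair within one gap.

{\sl The matrix $A$, types {\rm(H)} and {\rm(P)}.} The nodes are $2$, nine roots
of $\Phi$ in $(-2,2)$, and $-2$. Of the ten gaps, the two next to $\tau$ are even
and eight are odd. One root of $\Psi$ in each odd gap spells $\alpha_i$ on
$(-2,2)$, where $i$ is the number of nodes in $(\tau,2)$. Three roots of $\Psi$
remain, so at most one pair is added. In type (H) this is (ii). In type (P) the
root $2$ of $\Phi$ supplies an initial letter $\ta$. We then get exactly those
words in (i) which begin with $\ta$, as $\varOmega$ must when $\Phi(2)=0$.

{\sl The matrix $A$, type {\rm(E)}.} The nodes are $2$, the ten roots of $\Phi$,
and $-2$, so there are eleven gaps. If $\tau$ is not the largest root of $\Phi$,
the top gap and the two gaps next to $\tau$ are even. The eight odd gaps give
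$\ta\alpha_i$, and again at most one pair is added. If $\tau$ is the largest
root, only the gap below $\tau$ is even. The ten odd gaps give $\gamma$ and leave
no room for a pair. This is (i).

{\sl The matrix $B$.} Since $\Psi(2)\neq0$, the type is (H) and the nodes are ten
roots of $\Psi$. Of the nine gaps, the one or two next to $\tau$ are even and at
least seven are odd. One root of $\Phi$ in each odd gap spells $\beta_i^{\circ}$.
At most three roots of $\Phi$ remain, so at most one pair is added. This is
(iii).

The assertions on the type, the Hodge structure and the special trace are part of
Proposition \ref{prop:criterion}.
\end{proof}

The same count controls the multiple roots of $q$.

\begin{lemma} \label{lem:mult}
If $F$ is a K3 isometry, then $q$ has at most one multiple root, and such a root
is an integer of multiplicity $2$ or $3$. If $F=A$ there is none.
\end{lemma}

\begin{proof}
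Write $q=g^2h$ with $g,h\in\bZ[w]$ monic and $h$ square-free. Each odd gap
contains a root of $h$, and we have just seen that there are at least $\deg q-3$
odd gaps. Thus $\deg g\le1$, which is the first assertion. For $F=A$ we have
$q=\Psi$. Since $z^2-1$ divides $\varphi$, the integer
$\psi(1)\psi(-1) = -\Psi(2)\Psi(-2)$ divides $\Res(\varphi,\psi)=\pm1$. So
$|g(2)|=|g(-2)|=1$, whereas $\deg g=1$ would give $g(2)-g(-2)=4$.
\end{proof}

\subsection{From Words to Trace Clusters} \label{ss:cluster}

The nonempty trace clusters are the maximal runs of equal letters in $\varOmega$,
and the runs of $\varOmega^{\circ}$ are $\bB_1,\bA_2,\dots,\bA_s,\bB_s$. What
remains is thus a change of notation.

\begin{proof}[Proof of Theorems $\ref{thm:A}$ and $\ref{thm:B}$]
By Theorem \ref{thm:word} and Lemma \ref{lem:mult} it suffices to show that the
words in (i), (ii), (iii) are those described by Tables \ref{tab:ep},
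\ref{tab:hA}, \ref{tab:hB} respectively, with the underlined letter in the stated
place.

Before a square is inserted, every run has length one except the run containing
$\tau$, which is shown in Table \ref{tab:dict}. A square inserted beside a letter
of its own kind turns a simple cluster into a triple one and changes nothing
else. The only other places for a square are just before $\tau$, just after
$\tau$, and at the front of $\ta\alpha_i$. There it forms a new double cluster,
raises $s$ by one, and cuts the run into which it falls in two, one part being
empty if the place is an end of the word. Table \ref{tab:dict} records the case
that results, and in each instance the underlined letter is where that case says.
For example, inserting $\tb\tb$ just after $\tau$ in $\alpha_0$ gives
$\ua\,\tb\tb\,(\ta\tb)^8$. Here $s=9$, $\bA_1=\{\tau\}$, $|\bB_1|=2$ and
$\bA_{10}=\emptyset$, which is case 8 of Table \ref{tab:hA}.

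\begin{table}[ht]
\centering
\begin{tabular}{c|lc|ccccc}
\hline
 & & run & no & beside its & just & just & at the \\
Table & word & of $\tau$ & square & own kind & before $\tau$ & after $\tau$
 & front \\
\hline
\ref{tab:ep} & $\ta\alpha_0,\dots,\ta\alpha_7$ & $\ta\ua\ta$
 & 1 & 2 & 6 & 6 & 3 \\
 & $\ta\alpha_8$ & $\ta\ua$ & 4 & 5 & 9 & 6 & 7 \\
 & $\gamma$ & $\ua\ta$ & 8 & & & & \\
\hline
\ref{tab:hA} & $\alpha_0$ & $\ua\ta$ & 3 & 5 & 7 & 8 & \\
 & $\alpha_1,\dots,\alpha_7$ & $\ta\ua\ta$ & 1 & 2 & 7 & 7 & \\
 & $\alpha_8$ & $\ta\ua$ & 4 & 6 & 9 & 7 & \\
\hline
\ref{tab:hB} & $\beta_0^{\circ}$ & $\ub\tb$ & 4 & 6 & & 8 & \\
 & $\beta_1^{\circ},\dots,\beta_8^{\circ}$ & $\tb\ub\tb$ & 1 & 2 & 3 & 3 & \\
 & $\beta_9^{\circ}$ & $\tb\ub$ & 5 & 7 & 9 & & \\
\hline
\end{tabular}
\caption{Case numbers according to the word and the place of the square.}
\label{tab:dict}
\end{table}

To see that every configuration in the three tables is reached, we count. The
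column $\#$ gives the number of ways to order the clusters of a case subject to
its constraints, empty clusters being allowed only at the ends. An entry of Table
\ref{tab:dict} produces one word from each word of its row, except under ``beside
its own kind'', where it produces eight (seven for
$\beta_1^{\circ},\dots,\beta_8^{\circ}$). The words so produced are distinct,
because a square does not change the parities of the gaps, and these determine
the original word. Adding up the entries that carry a given case number yields
the column $\#$. For instance cases 2 and 6 of Table \ref{tab:ep} receive
$8\cdot8=64$ and $8+8+1=17$ words. Hence each case is exhausted.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{K3 Surface Automorphisms} \label{sec:auto}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The classification is now proved. We close with the two statements that lead from
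it to surfaces, namely Theorems 1.5 and 1.6 of \cite{IT}. Let $F$ be a K3
isometry with spectral radius $\lambda$, and give $L$ the form of signature
$(3,19)$. Let $\delta^{\pm1}$ be the eigenvalues of $F$ on $\varPi$ and $\chi_0$
their minimal polynomial. As $|\delta|=1$ and $\delta\neq\pm1$, this polynomial
is palindromic of even degree. So $\rho := 22-\deg\chi_0$ is even and at most
$20$.

\begin{theorem} \label{thm:pic}
The Picard lattice $\Pic := L\cap\varPi^{\perp}$ has the basis $F^k\chi_0(F)r$,
$0\le k<\rho$. Either $\chi_0$ is cyclotomic and $\Pic$ has signature
$(1,\rho-1)$, or $\lambda$ is a Salem number of degree at least $4$ with minimal
polynomial $\chi_0$ and $\Pic$ is negative definite. The latter requires $F$ to
be hyperbolic.
\end{theorem}

\begin{proof}
Each vector of $L$ is $g(F)r$ for a unique $g\in\bZ[z]$ of degree less than $22$.
Its component $g(F)r_{\tau}$ in $\varPi=V_{\tau}$ vanishes exactly when
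$g(\delta)=0$, that is, when $\chi_0 \mid g$. This gives the basis. The roots of
$\chi_0$ are simple roots of $\chi$, so $\Pic\otimes\bR=\chi_0(F)V$ is the sum of
those $V_t$ on which no eigenvalue of $F$ is a root of $\chi_0$. If $V_{t_0}$ is
among them, the signature is $(1,\rho-1)$ and all roots of $\chi_0$ have modulus
$1$, so $\chi_0$ is cyclotomic by Kronecker's theorem. Otherwise $\Pic$ is
negative definite and $\chi_0(\lambda)=0$. Then $\lambda>1$ by irreducibility,
and the roots of $\chi_0$ other than $\lambda^{\pm1}$ lie on the unit circle and
include $\delta^{\pm1}$.
\end{proof}

Suppose that $\Pic$ is negative definite. Then
$\vD := \{u\in\Pic : (u,u)=-2\}$ is a finite root system, which a bounded search
lists. Let $W$ be its Weyl group and $\vD^+$ the set of roots that are
lexicographically positive in the above basis. Fix one of the two cones in
$\varPi^{\perp}$, and let $\cK$ be the chamber in it where $(\,\cdot\,,u)>0$ for
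all $u\in\vD^+$. The remaining argument is the standard one, as in
\cite[\S7]{IT}, and rests on two published results. First, by the Torelli theorem
and the surjectivity of the period map \cite[Chap.~VIII]{BHPV}, a K3 lattice with
a Hodge structure and a chamber is the second cohomology, with its K\"ahler cone,
of a K3 surface $X$ unique up to isomorphism, and each Hodge isometry preserving
the chamber is induced by a unique automorphism of $X$. Secondly, the entropy of
that automorphism is the logarithm of its spectral radius on $H^2(X)$
\cite{Gromov,Yomdin}.

\begin{theorem} \label{thm:lift}
If $\Pic$ is negative definite, there is a unique $w_F\in W$ such that
$\tilde F := w_F F$ preserves $\cK$, and it can be computed. The isometry
$\tilde F$ is induced by an automorphism of a non-projective K3 surface with
Picard lattice $\Pic$ and K\"ahler cone $\cK$. This automorphism has entropy
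$\log\lambda>0$ and special trace $\tau(F)$. It is determined by $(\varphi,\psi)$
and $F$ up to biholomorphic conjugacy and complex conjugation.
\end{theorem}

\begin{proof}
The group $W$ acts simply transitively on the positive systems of $\vD$, and the
reflection in a simple root $u$ of $\vD^+$ permutes $\vD^+\setminus\{u\}$
\cite[\S10]{Humphreys}. The first fact gives the existence and uniqueness of
$w_F$. To compute it, start with $F':=F$, and as long as a simple root lies
outside $F'(\vD^+)$, multiply $F'$ on the left by its reflection. By the second
fact each step lowers $|\vD^+\setminus F'(\vD^+)|$ by one, so the process ends at
$\tilde F$.

Since $W$ acts trivially on $\Pic^{\perp}\supset\varPi\oplus V_{t_0}$ and $\Pic$
is definite, $\tilde F$ is a positive Hodge isometry with the same special trace
and spectral radius as $F$. The results quoted above give the automorphism and
its entropy. The surface is non-projective because $\Pic$ has no vector of
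positive norm. Any two chambers, in either cone, differ by an element of $\pm W$.
As $F$ normalizes $W$, this element conjugates the corresponding isometries
$\tilde F$ into each other. The only other choice was the orientation of
$\varPi$, which is reversed by complex conjugation.
\end{proof}

\end{document}
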